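\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Definition}{Definition}

\newcommand{\dgh}{\delta_{\mathcal{GH}}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\DP}{{\sf BlockDP}}

\begin{document}

\title{A short proof of the FPT bounds for Gromov-Hausdorff and interleaving distances between trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gromov-Hausdorff distance between metric trees and the interleaving distance between merge trees are both NP-hard to compute. Farahbakhsh Touli and Wang gave fixed-parameter tractable (FPT) algorithms that compute the second exactly and approximate the first within a factor of $14$. Their parameter $\tau$ measures how much the trees branch at the scale of the answer.

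We give a short, self-contained proof of both results. It rests on a min-max recurrence, over pairs of sets of leaves, for the interleaving distance itself. The recurrence needs no subdivision of the trees, no list of candidate values and no binary search, and it can be evaluated in $O(n^2 6^\tau)$ time. For metric trees we take minus the eccentricity as the height function. A single interleaving distance $\mu$ then satisfies $\mu/3\le\dgh\le2\mu$. Thus the simpler argument also improves the running times and the approximation factor.
\end{abstract}

\section{Introduction}

The \emph{Gromov-Hausdorff distance} $\dgh$ measures the least additive error with which one metric space can be matched to another. We consider it for \emph{metric trees}, that is, finite trees whose edges are segments of given lengths. Already for these spaces, approximation within a factor below $3$ is NP-hard \cite{AFN18}; see also \cite{Sch17}.

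A \emph{merge tree} is a rooted tree with a height function that decreases away from the root. Morozov et al.\ \cite{MBW13} defined the \emph{interleaving distance} $d_I$ between such trees, and Agarwal et al.\ \cite{AFN18} reduced the approximation of $\dgh$ for metric trees to the computation of $d_I$.

Farahbakhsh Touli and Wang \cite[Theorems 5 and 6]{TW19} proved the following for trees with $n$ nodes in total. The parameters $\tau_\delta$ and $\htau_\delta$, recalled in Sections~\ref{sec:threshold} and~\ref{sec:gh}, bound the total degree within a ball of radius $\delta$.
\begin{itemize}\itemsep0pt
\item The distance $\delta^*=d_I$ can be computed in $O(n^2 2^{2\tau}(2\tau)^{2\tau+2}\log^3 n)$ time, where $\tau=\tau_{\delta^*}$.
\item The distance $\gamma=\dgh$ can be $14$-approximated in $O(n^4\log n+n^2 2^{t}t^{t+2}\log^3 n)$ time, where $t=2\htau_{28\gamma}$.
\end{itemize}
Their proof first decides whether $d_I\le\delta$, by a dynamic program on trees subdivided at levels depending on $\delta$. A second program, which skips most levels, is shown to simulate the first. A perturbation argument confines $d_I$ to a list of candidate values, and this list is explored by a nested binary search due to Fox. Finally, the reduction of \cite{AFN18} is applied over all pairs of roots.

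\medskip\noindent{\bf New work.}
We compute $\delta^*$ in $O(n^2 6^{\tau_{\delta^*}})$ time (Theorem~\ref{thm:dI}), and a $3$-approximation of $\gamma$ in $O(n^2 6^{\htau_{3\gamma}})$ time (Theorem~\ref{thm:gh}). These bounds imply the two above. None of the five steps just listed is needed, and no result from the literature is used without proof.

The main idea is to recurse on sets of leaves, always splitting the tree whose top is \emph{higher}. Above that height each tree is a single ray, so maps can be glued and restricted with almost nothing to check. This gives an exact recurrence in which no threshold appears (Section~\ref{sec:rec}). One of its terms charges for separating two leaves that merge far below the top. Only few partitions are therefore cheap, which is the reason for fixed-parameter tractability (Section~\ref{sec:threshold}). For metric trees, the eccentricity supplies a root and a height function that are stable under every correspondence, so no search for roots is required (Section~\ref{sec:gh}).

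\medskip\noindent{\bf More on related work.}
We keep three ideas from \cite{TW19}: describing an interleaving by one ``good'' map, distributing the branches of one tree among those of the other, and raising the parameter until the algorithm succeeds. Lemma~\ref{lem:good} is their single-map theorem, and we use their construction with a shorter verification. Other forms of its conditions appear in \cite{GMO25,THM26}.

The closest relative of our recurrence is the structural theorem of M\'emoli, Smith and Wan \cite{MSW21} for $\dgh$ between ultrametric spaces. For a fixed threshold, it splits one space at its diameter and distributes blocks of the other among the parts, and their dynamic program also works with unions of blocks. Ultrametric spaces correspond to merge trees with all leaves at one height, and their optimization takes $O(n^4\log n)$ time for a fixed parameter. Pegoraro \cite{Peg21} expresses $d_I$ through matchings of nodes and derives upper and lower bounds. More recently, Beurskens et al.\ \cite{BGO26} implemented the algorithm of \cite{TW19} with a sweepline decision procedure. Althaf, Chattopadhyay and Saeki \cite{ACS26} enumerate maps on the leaves and search the candidate values. Their parameter is the number of leaves, so their result does not give the bounds above.

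In Lemma~\ref{lem:gh}, the inequality $\dgh\le2\mu$ follows the argument of \cite{AFN18}. The opposite inequality combines three known tools: the stability of eccentricity \cite{Mem12}, the stability of Gromov products (compare \cite{CMS16}), and the passage from labelings to interleavings \cite{GMO25}.

\section{Preliminaries}

\paragraph{Metric trees.}
A finite tree $T$ with positive edge lengths defines a metric space $(|T|,d)$. Its \emph{points} include the interior points of edges, and $d$ is path length. The vertices of $T$ are called \emph{nodes}. Throughout, $n$ is the total number of nodes of the two input trees. Arithmetic, comparisons and table lookups have unit cost.

\paragraph{Gromov-Hausdorff distance.}
A \emph{correspondence} is a set $C\subseteq|T_1|\times|T_2|$ that projects onto both factors. We set
\[
\cost(C)=\sup_{(x,y),(x',y')\in C}|d(x,x')-d(y,y')|,\qquad \dgh(T_1,T_2)=\tfrac12\inf_C\cost(C).
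\]
As in \cite{TW19}, a number $\mu$ is a \emph{$c$-approximation} of $\gamma$ if $\mu/c\le\gamma\le c\mu$.

\paragraph{Merge trees.}
A merge tree is a finite rooted tree with a continuous \emph{height} function that strictly decreases away from the root, together with a ray rising from the root to height $+\infty$. We write $h$ for the height in every merge tree, and $\deg u$ for the number of children of a node $u$. We write $x\preceq y$, and say that $x$ is \emph{below} $y$, if $y$ is an ancestor of $x$; this includes $y=x$. The lowest common ancestor is denoted by $\vee$, and $x^\varepsilon$ is the ancestor of $x$ at height $h(x)+\varepsilon$.

\paragraph{Interleaving distance.}
For $\delta\ge0$, a \emph{$\delta$-shift} is a map between merge trees that raises every height by $\delta$ and preserves $\preceq$. Given the condition on heights, preserving $\preceq$ is equivalent to the usual requirement of continuity. Indeed, a continuous map sends ascending paths to ascending paths, and an order-preserving map is continuous on each closed edge and on the ray.

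\begin{Definition}[\cite{MBW13}]
Two $\delta$-shifts $\alpha:T_1\to T_2$ and $\beta:T_2\to T_1$ are \emph{$\delta$-compatible} if $\beta(\alpha(x))=x^{2\delta}$ and $\alpha(\beta(y))=y^{2\delta}$ for all $x,y$. The distance $d_I(T_1,T_2)$ is the infimum of the $\delta$ for which such a pair exists.
\end{Definition}

Moving all images up by $\varepsilon$ turns a $\delta$-compatible pair into a $(\delta+\varepsilon)$-compatible pair, so a pair exists for every $\delta>d_I$. If a $\delta$-compatible pair exists, then the minimum heights of the two trees differ by at most $\delta$.

\section{A Recurrence for Interleaving Distance}
\label{sec:rec}

We will glue and restrict interleavings, which is easier with one map than with two.

\begin{Definition}
A $\delta$-shift $\alpha:T_1\to T_2$ is \emph{$\delta$-good} if
\begin{description}\itemsep0pt
\item[{\sf (G1)}] $\alpha(x)=\alpha(x')$ implies $x^{2\delta}=(x')^{2\delta}$, and
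\item[{\sf (G2)}] $y^{2\delta}\in\Img(\alpha)$ for every point $y$ of $T_2$.
\end{description}
\end{Definition}

\begin{lemma}[after \cite{TW19}]\label{lem:good}
A $\delta$-compatible pair exists if and only if a $\delta$-good map $T_1\to T_2$ exists.
\end{lemma}

The proof is in Appendix~\ref{app:good}.

For a set $A$ of leaves of a merge tree $T$, let $T[A]$ be the set of all ancestors of members of $A$. If $A\ne\emptyset$, this is a merge tree with leaf set $A$. For nonempty $A$ and disjoint $A_1,A_2$, put
\[
\low A=\min_{a\in A}h(a),\qquad \tp A=h\Bigl(\bigvee A\Bigr),\qquad
\sep(A_1,A_2)=\min_{a_1\in A_1,\,a_2\in A_2}h(a_1\vee a_2).
\]
Thus $\sep(A_1,A_2)$ is the lowest height at which $T[A_1]$ and $T[A_2]$ meet. It is $+\infty$ if one of the sets is empty. For nonempty sets $A$ and $B$ of leaves of $T_1$ and $T_2$, define
\[
D(A,B)=d_I(T_1[A],T_2[B]).
\]
Since $d_I$ is symmetric, it suffices to treat the case $\tp A\le\tp B$. The next theorem is the core of the paper. It is proved in Appendix~\ref{app:rec}.

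\begin{theorem}\label{thm:rec}
Suppose $\tp A\le\tp B$. Put $H=\tp B$ and $\ell=|\low A-\low B|$.

(i) If $|B|=1$, then $D(A,B)=\ell$.

(ii) Otherwise, choose a child of $\bigvee B$ that has a member of $B$ below it. Let $B_1$ consist of the members of $B$ below this child, and let $B_2=B\setminus B_1$. Then
\begin{equation}\label{eq:rec}
D(A,B)=\min_{A=A_1\sqcup A_2}\ \max\{\,\ell,\ H-\sep(A_1,A_2),\ c_1,\ c_2\,\},
\end{equation}
where one of the parts may be empty, and
\[
c_i=\begin{cases}D(A_i,B_i)&\text{if }A_i\neq\emptyset,\\ \tfrac12(H-\low B_i)&\text{if }A_i=\emptyset.\end{cases}
\]
\end{theorem}

Informally, $H-\sep(A_1,A_2)$ is the price of keeping $A_1$ and $A_2$ apart up to height $H$, and $\frac12(H-\low B_i)$ is the price of leaving $B_i$ unmatched.

\section{Threshold Problem for Interleaving Distance}
\label{sec:threshold}

In this section we are given a threshold $0<\Delta\le\infty$, and we compute $d_I$ provided that $d_I<\Delta$.

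\paragraph{Blocks.}
Let $v$ be a node. From the subtree rooted at $v$, delete every non-leaf node $u$ with $h(v)-h(u)<\Delta$. The leaf sets of the remaining subtrees are the \emph{blocks of $v$}. So two distinct leaves $a,a'\preceq v$ share a block if and only if $h(a\vee a')\le h(v)-\Delta$. If the nodes are deleted from the top down, deleting $u$ replaces one subtree by $\deg u$ subtrees. Hence $v$ has $1+\sum(\deg u-1)$ blocks, the sum being over the deleted nodes.

\begin{description}
\item[Parameter $\kappa_\delta$:] For $\delta\ge0$, let $\kappa_\delta$ be the maximum, over the nodes $v$ of both trees, of
\begin{equation}\label{eq:kappa}
1+\sum(\deg u-1),\qquad\text{summed over the non-leaf nodes $u\preceq v$ with $h(v)-h(u)\le\delta$.}
\end{equation}
\end{description}

The parameter $\tau_\delta$ of \cite{TW19} is the largest total degree of the nodes in a $\delta$-ball of either tree. Here the $\delta$-ball around a point $x$ is the component of $\{y:|h(y)-h(x)|\le\delta\}$ that contains $x$. The nodes in \eqref{eq:kappa} lie in the $\delta$-ball around $v$, so $\kappa_\delta\le\tau_\delta+1$.

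\paragraph{The dynamic program.}
Call a nonempty set $A$ of leaves \emph{admissible} if it is a union of blocks of some node $v$. It is then also a union of blocks of $\bigvee A$, because $\bigvee A\preceq v$ and so every block of $\bigvee A$ lies in a block of $v$.

\begin{description}
\item[Algorithm \DP$(\Delta)$:] For admissible $A$ and $B$, compute $\tD(A,B)$ by the formulas of Theorem~\ref{thm:rec}, with $\tD$ in place of $D$ and with the trees exchanged when $\tp A>\tp B$. In \eqref{eq:rec}, use only the partitions that cut no block of $\bigvee A$. Store each value when it is first computed.
\item[Output:] The value of $\tD$ on the two full sets of leaves.
\end{description}

The recursion stays among admissible sets. The full leaf sets and the nonempty $A_i$ are clearly admissible. So are $B_1$ and $B_2$, since no block of $\bigvee B$ has leaves below two different children. The recursion ends because $|A|+|B|$ decreases.

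\begin{theorem}\label{thm:dp}
(i) The output of \DP$(\Delta)$ is at least $d_I(T_1,T_2)$, and equals it if $d_I(T_1,T_2)<\Delta$.

(ii) If every node has at most $k$ blocks, then \DP$(\Delta)$ takes $O(n^2 6^k)$ time.
\end{theorem}

\paragraph{Part (i): correctness.}
We use induction on $|A|+|B|$. Omitting partitions can only raise the minimum, so $\tD\ge D$. Suppose that $D(A,B)<\Delta$, and take an optimal partition in \eqref{eq:rec}. It satisfies
\[
\sep(A_1,A_2)>H-\Delta\ge\tp A-\Delta,
\]
so it cuts no block of $\bigvee A$. Its subproblems have $D(A_i,B_i)<\Delta$, so by induction they are solved exactly. Hence $\tD(A,B)=D(A,B)$. \qed

\paragraph{Part (ii): running time.}
List the blocks of all nodes in $O(n^2)$ time. Name an admissible set $A$ by the node $\bigvee A$ and a bit vector indexed by the blocks of that node. Each tree has at most $n2^k$ admissible sets. It has at most $n3^k$ allowed partitions of admissible sets, since each block goes to $A_1$, to $A_2$ or to neither. For each partition, traversing the tree gives $\sep(A_1,A_2)$ and the name, $\low$ and $\tp$ of each nonempty part in $O(n)$ time. We tabulate these data, and one split $B_1\sqcup B_2$ for each admissible $B$ with $|B|>1$, in $O(n^2 3^k)$ time. After that, the algorithm spends constant time on each combination of an allowed partition in one tree and an admissible set in the other. There are $O(n3^k\cdot n2^k)$ combinations. \qed

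\section{Algorithms for the Two Distances}

\subsection{Exact Algorithm for Interleaving Distance}

It remains to choose the threshold. We take the largest one that $k$ blocks allow, for $k=1,2,\dots$

\begin{theorem}\label{thm:dI}
The distance $\delta^*=d_I(T_1,T_2)$ between two merge trees can be computed in time $O(n^2 6^{\kappa_{\delta^*}})$, and hence in time $O(n^2 6^{\tau_{\delta^*}})$.
\end{theorem}

\begin{proof}
Let $\Delta_k$ be the least $\delta\ge0$ with $\kappa_\delta>k$, or $\infty$ if there is none. The step function $\kappa_\delta$ is nondecreasing and right-continuous, so $\delta<\Delta_k$ if and only if $\kappa_\delta\le k$. We find $\Delta_k$ in $O(n^2)$ time: sort the nodes by height, and for each $v$ scan its descendants from the top until the count \eqref{eq:kappa} exceeds $k$. Blocks are defined by a strict inequality, so with threshold $\Delta_k>0$ every node has at most $k$ blocks.

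For $k=1,2,\dots$, skipping any $k$ with $\Delta_k=0$, run \DP$(\Delta_k)$. Stop as soon as the output is less than $\Delta_k$. At that moment $\delta^*<\Delta_k$, and therefore the output is $\delta^*$, both by Theorem~\ref{thm:dp}(i). For $k=\kappa_{\delta^*}$ we have $\delta^*<\Delta_k$, so we stop in this round at the latest. The total time is $\sum_{k\le\kappa_{\delta^*}}O(n^2 6^k)=O(n^2 6^{\kappa_{\delta^*}})$.
\end{proof}

\subsection{Approximation Algorithm for Gromov-Hausdorff Distance}
\label{sec:gh}

Now let $T_1$ and $T_2$ be metric trees.

\begin{description}
\item[Parameter $\htau_\delta$ \cite{TW19}:] The largest total degree of the nodes in a closed metric ball of radius $\delta$ in $T_1$ or $T_2$.
\end{description}

In a metric tree $T$, let $\ecc(x)=\max_{x'}d(x,x')$. Let $c$ be the midpoint of a longest path, and let $2r$ be the length of that path. Then
\begin{equation}\label{eq:ecc}
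\ecc(x)=r+d(x,c).
\end{equation}
Indeed, the path from $x$ to one of the two ends passes through $c$, which gives ``$\ge$''. Since $\ecc\le2r$, it follows that every point is within $r$ of $c$. The triangle inequality then gives ``$\le$''.

Make $c$ a node if it is not one, root $T$ at $c$, set $h=-\ecc$, and attach the ray. By \eqref{eq:ecc} the result is a merge tree $M(T)$, with root at height $-r$ and minimum height $-2r$. Moreover,
\begin{equation}\label{eq:dist}
d(x,x')=2h(x\vee x')-h(x)-h(x')\qquad\text{for all }x,x'\in|T|.
\end{equation}
The next lemma is proved in Appendix~\ref{app:gh}.

\begin{lemma}\label{lem:gh}
The number $\mu=d_I(M(T_1),M(T_2))$ satisfies $\mu/3\le\dgh(T_1,T_2)\le2\mu$.
\end{lemma}

\begin{theorem}\label{thm:gh}
Let $\gamma=\dgh(T_1,T_2)$ for two metric trees. A number $\mu$ with $\mu/3\le\gamma\le2\mu$ can be computed in $O(n^2 6^{\htau_{3\gamma}})$ time.
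\end{theorem}

\begin{proof}
Build $M(T_1)$ and $M(T_2)$ in $O(n^2)$ time, and compute $\mu$ by Theorem~\ref{thm:dI}. In these trees, the nodes in \eqref{eq:kappa} lie within distance $\delta$ of $v$. At most one of them is a new node, and that node has two children. Hence $\kappa_\delta\le\htau_\delta+2$. By Lemma~\ref{lem:gh} we have $\mu\le3\gamma$, so $\kappa_\mu\le\htau_{3\gamma}+2$.
\end{proof}

\paragraph{Remarks:}
Since $\htau_{3\gamma}\le\htau_{28\gamma}$ and $6^s\le2^{2s}(2s)^{2s+2}$ for $s\ge1$, Theorems~\ref{thm:dI} and~\ref{thm:gh} contain the two results of \cite{TW19} quoted in the introduction. Their bound for the decision problem follows as well: one round with $k=\kappa_\delta$ decides whether $d_I\le\delta$, in $O(n^2 6^{\tau_\delta})$ time. If approximation is measured on one side only, then $\gamma\le2\mu\le6\gamma$, so the ratio is $6$ where the reduction of \cite{AFN18} gives $28$.

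\section{Concluding Remarks}

Both algorithms evaluate the one identity \eqref{eq:rec}, and the parameter enters only in counting its cheap partitions. We do not know whether the base $6$ in the running time is best possible. It is also natural to ask whether a similar recurrence holds for $\dgh$ itself on metric trees, as it does for ultrametric spaces \cite{MSW21}. This could lead to an exact FPT algorithm.

\begin{thebibliography}{99}\itemsep0pt

\bibitem{AFN18} P.~K. Agarwal, K.~Fox, A.~Nath, A.~Sidiropoulos, and Y.~Wang. Computing the Gromov-Hausdorff distance for metric trees. {\em ACM Trans. Algorithms}, 14(2):24:1--24:20, 2018.

\bibitem{ACS26} Althaf P~V, A.~Chattopadhyay, and O.~Saeki. An improved FPT algorithm for computing the interleaving distance between merge trees via path-preserving maps. arXiv:2602.12028, 2026.

\bibitem{BGO26} T.~Beurskens, E.~T. G{\ae}de, T.~Ophelders, W.~Sonke, B.~Speckmann, and K.~Verbeek. A practical algorithm for (geometry-aware) interleavings between merge trees. In {\em Proc. SEA}, LIPIcs 371, article 6, 2026.

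\bibitem{CMS16} S.~Chowdhury, F.~M\'emoli, and Z.~Smith. Improved error bounds for tree representations of metric spaces. In {\em Proc. NIPS}, 2016.

\bibitem{THM26} E.~Farahbakhsh Touli, I.~Hotz, and T.~B. Masood. Towards computing average merge tree based on the interleaving distance. arXiv:2603.00783, 2026.

\bibitem{TW19} E.~Farahbakhsh Touli and Y.~Wang. FPT-algorithms for computing Gromov-Hausdorff and interleaving distances between trees. In {\em Proc. ESA}, LIPIcs 144, pages 83:1--83:14, 2019. Theorem numbers refer to arXiv:1811.02425.

\bibitem{GMO25} E.~Gasparovic, E.~Munch, S.~Oudot, K.~Turner, B.~Wang, and Y.~Wang. Intrinsic interleaving distance for merge trees. {\em La Matematica}, 2025. arXiv:1908.00063.

\bibitem{Mem12} F.~M\'emoli. Some properties of Gromov-Hausdorff distances. {\em Discrete Comput. Geom.}, 48(2):416--440, 2012.

\bibitem{MSW21} F.~M\'emoli, Z.~Smith, and Z.~Wan. The Gromov-Hausdorff distance between ultrametric spaces: its structure and computation. arXiv:2110.03136, 2021.

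\bibitem{MBW13} D.~Morozov, K.~Beketayev, and G.~Weber. Interleaving distance between merge trees. In {\em TopoInVis}, 2013.

\bibitem{Peg21} M.~Pegoraro. A graph-matching formulation of the interleaving distance between merge trees. arXiv:2111.15531, 2021.

\bibitem{Sch17} F.~Schmiedl. Computational aspects of the Gromov-Hausdorff distance and its application in non-rigid shape matching. {\em Discrete Comput. Geom.}, 57(4):854--880, 2017.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:good}}
\label{app:good}

If $(\alpha,\beta)$ is $\delta$-compatible, then $\beta(\alpha(x))=x^{2\delta}$ gives {\sf (G1)} and $\alpha(\beta(y))=y^{2\delta}$ gives {\sf (G2)}.

Conversely, let $\alpha$ be $\delta$-good. Its image is a finite union of closed upward rays, so every point $y$ of $T_2$ has a lowest ancestor $\bar y$ in the image. By {\sf (G2)}, $h(\bar y)\le h(y)+2\delta$. Fix a preimage $s(z)$ of each $z\in\Img(\alpha)$. Since $h(s(\bar y))=h(\bar y)-\delta\le h(y)+\delta$, we may define
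\[
\beta(y)=\text{the ancestor of $s(\bar y)$ at height $h(y)+\delta$.}
\]
By {\sf (G1)}, $\beta(\alpha(x))=s(\alpha(x))^{2\delta}=x^{2\delta}$. The point $\alpha(\beta(y))$ is an ancestor of $\bar y$ at height $h(y)+2\delta$, so it is $y^{2\delta}$.

To see that $\beta$ preserves $\preceq$, let $y\preceq y'$. It suffices to show that $\beta(y')\succeq s(\bar y)$. If $y'\preceq\bar y$, then $\overline{y'}=\bar y$ and this holds by definition. Otherwise $y'\succeq\bar y$, so $y'=\alpha(x)$ for some $x\succeq s(\bar y)$. Then $\beta(y')=x^{2\delta}\succeq s(\bar y)$. \qed

\section{Proof of Theorem~\ref{thm:rec}}
\label{app:rec}

By Lemma~\ref{lem:good}, $D(A,B)$ is the infimum of the $\delta$ for which a $\delta$-good map $T_1[A]\to T_2[B]$ exists. Every such $\delta$ is at least $\ell$, because the minimum heights differ by $\ell$. The choice of $H$ gives:
\begin{quote}
$(*)$\quad Each of $T_1[A]$ and $T_2[B]$ has exactly one point at every height $\ge H$.
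\end{quote}

\paragraph{Part (i).}
Here $T_2[B]$ is a ray starting at height $H$, and $\ell=H-\low A$. Send each $x\in T_1[A]$ to the point of this ray at height $h(x)+\ell$. This $\ell$-shift is onto, which gives {\sf (G2)}. Every $x^{2\ell}$ has height at least $H$, so $(*)$ gives {\sf (G1)}. Hence $D(A,B)=\ell$.

\paragraph{Part (ii).}
Write $X_i=T_1[A_i]$ and $Y_i=T_2[B_i]$. These sets are closed under taking ancestors. A point of $T_2[B]$ lies in both $Y_1$ and $Y_2$ if its height is at least $H$, and in exactly one of them otherwise.

\medskip\noindent\emph{Gluing ($\le$).}
Fix a partition $A=A_1\sqcup A_2$, and let $\delta$ exceed the corresponding maximum in \eqref{eq:rec}. For each nonempty $A_i$, take a $\delta$-good map $\alpha_i:X_i\to Y_i$. A point of $X_1\cap X_2$ has height at least $\sep(A_1,A_2)\ge H-\delta$, so by $(*)$ the two maps agree on it. They therefore combine into a $\delta$-shift $\alpha:T_1[A]\to T_2[B]$. We check that it is good.

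For {\sf (G1)}, let $\alpha(x)=\alpha(x')=y$. If $h(y)\ge H$, then $x^{2\delta}=(x')^{2\delta}$ by $(*)$. Otherwise $y$ lies in only one $Y_i$. Then $x,x'\in X_i$, and {\sf (G1)} for $\alpha_i$ applies.

For {\sf (G2)}, let $y\in Y_i$. If $A_i\ne\emptyset$, then {\sf (G2)} for $\alpha_i$ applies. Suppose $A_i=\emptyset$. Since $\delta\ge\ell$, we have $h(y)+\delta\ge\low A$, so $T_1[A]$ has a point $x$ at height $h(y)+\delta$. Since $\delta\ge c_i$, we have $h(y)+2\delta\ge H$. So $\alpha(x)=y^{2\delta}$ by $(*)$.

\medskip\noindent\emph{Restricting ($\ge$).}
Let $\alpha:T_1[A]\to T_2[B]$ be $\delta$-good. We find a partition for which all terms in \eqref{eq:rec} are at most $\delta$. We already know that $\ell\le\delta$. Let $a_0$ be a lowest leaf in $A$. As \eqref{eq:rec} is symmetric in the indices $1$ and $2$, we may assume that $\alpha(a_0)\in Y_1$. Put
\[
A_1=\{a\in A:\alpha(a)\in Y_1\},\qquad A_2=A\setminus A_1 .
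\]
Then $\alpha(X_i)\subseteq Y_i$. In particular $\alpha$ maps $X_1\cap X_2$ into $Y_1\cap Y_2$, so $\sep(A_1,A_2)+\delta\ge H$.

Suppose $A_i\ne\emptyset$. We claim that every $z\in\Img(\alpha)\cap Y_i$ lies in $\alpha(X_i)$. If $h(z)<H$, then $z$ is not in the other set $Y_j$, so its preimages lie in $X_i$. If $h(z)\ge H$, pick $a\in A_i$ with $h(\alpha(a))\le h(z)$. For $i=1$ the leaf $a_0$ will do. For $i=2$ any leaf will do, since $\alpha(a)\notin Y_1$ forces $h(\alpha(a))<H$. By $(*)$, some ancestor of $a$ is mapped to $z$, and the claim follows. So the restriction $X_i\to Y_i$ inherits {\sf (G2)} from $\alpha$. It clearly inherits {\sf (G1)}, and thus $c_i\le\delta$.

Finally, suppose $A_2=\emptyset$, so that $\Img(\alpha)\subseteq Y_1$. For a lowest leaf $b$ in $B_2$, {\sf (G2)} gives $b^{2\delta}\in Y_1\cap Y_2$. Hence $\low B_2+2\delta\ge H$, that is, $c_2\le\delta$. \qed

\section{Proof of Lemma~\ref{lem:gh}}
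\label{app:gh}

Both inequalities pass through the following condition on a correspondence $C\subseteq|T_1|\times|T_2|$:
\begin{equation}\label{eq:lca}
|h(x\vee x')-h(y\vee y')|\le\delta\qquad\text{for all }(x,y),(x',y')\in C.
\end{equation}
Taking the two pairs equal shows that it includes $|h(x)-h(y)|\le\delta$.

\paragraph{The bound $\mu\le3\dgh$.}
Let $C$ be a correspondence of cost $\eta$, and let $(x,y)\in C$. A partner of a point farthest from $x$ is at distance at least $\ecc(x)-\eta$ from $y$. By symmetry, $|h(x)-h(y)|\le\eta$. By \eqref{eq:dist} we have $h(x\vee x')=\frac12\bigl(d(x,x')+h(x)+h(x')\bigr)$, so \eqref{eq:lca} holds with $\delta=3\eta/2$.

Given a point $p$ of $M(T_1)$, choose $(x,y)\in C$ with $x\preceq p$. Let $\alpha(p)$ be the ancestor of $y$ at height $h(p)+\delta$, which exists because $h(y)\le h(x)+\delta$. Another choice $(x',y')$ gives the same point, because
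\[
h(y\vee y')\le h(x\vee x')+\delta\le h(p)+\delta .
\]
A pair that serves for $p$ serves for all its ancestors, so $\alpha$ is a $\delta$-shift. Define $\beta$ symmetrically. Since $y\preceq\alpha(p)$, the pair $(x,y)$ also serves to compute $\beta(\alpha(p))$. This point is thus the ancestor of $x$ at height $h(p)+2\delta$, namely $p^{2\delta}$. The other composition is symmetric. Hence $\mu\le3\eta/2$, and taking the infimum over $C$ gives $\mu\le3\dgh$.

\paragraph{The bound $\dgh\le2\mu$.}
Let $(\alpha,\beta)$ be $\delta$-compatible. Let $\rho_1$ and $\rho_2$ be the roots of $M(T_1)$ and $M(T_2)$. The minimum heights are $2h(\rho_1)$ and $2h(\rho_2)$, so $|h(\rho_1)-h(\rho_2)|\le\delta/2$. Put
\[
C=\{(x,y)\in|T_1|\times|T_2| : y\preceq\alpha(x)\text{ and }x\preceq\beta(y)\}.
\]
Every $x\in|T_1|$ has a partner. If $\alpha(x)\in|T_2|$, take $\alpha(x)$. Otherwise take $\rho_2$: then $\rho_2\preceq\alpha(x)$, and $x\preceq\rho_1\preceq\beta(\rho_2)$ because $h(\beta(\rho_2))\ge h(\rho_1)$. By symmetry, $C$ is a correspondence.

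For two pairs in $C$ we have $y\vee y'\preceq\alpha(x\vee x')$ and $x\vee x'\preceq\beta(y\vee y')$, which gives \eqref{eq:lca}. By \eqref{eq:dist}, $\cost(C)\le2\delta+\delta+\delta=4\delta$. Hence $\dgh\le2\delta$, and taking the infimum over $\delta$ completes the proof. \qed

\end{document}
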